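\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bI}{\mathbf I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\T}{\mathsf T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\allowdisplaybreaks

\title{On Fluctuations of High-Dimensional Convex M-Estimators with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

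\begin{abstract}
We determine the fluctuations of the random convex program
\[
 F_n=\min_{w\in\R^p}\Big\{\sum_i\ell_i\big((Aw)_i\big)+\sum_jr_j(w_j)\Big\}
\]
when the \(n\times p\) design \(A\) has independent entries and \(p\) is
proportional to \(n\). The losses have Lipschitz derivatives. The penalties
are strongly convex and may be nonsmooth, and the entries may be discrete.
We prove joint central limit theorems for optimal values and for coordinate
statistics of the minimizer, such as \(\sum_j\varphi_j(\widehat w_j)\),
centered by their mean-field predictions. The means and covariances are
explicit. The covariances are universal, whereas the means are linear in
the third moments of the design. The proof differentiates the limit theorem
for the optimal value with respect to a perturbation of the problem. As an
application we obtain the limit law of the squared error of penalized
robust regression, including Huber regression with an elastic-net penalty.
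An explicit example shows that Gaussian universality can fail on the scale
of the fluctuations.
\end{abstract}

\textbf{Keywords:} M-estimator, high-dimensional data, central limit
theorem, universality, prediction risk, cavity method

\textbf{Mathematics Subject Classification (2020):} 62J07, 60F05, 60B20

\section{Introduction}

Penalized M-estimators, such as ridge regression, the elastic net and
penalized Huber regression, are standard tools for data with many
covariates. Their first-order behavior is well understood when the
dimension is proportional to the sample size. The normalized estimation
error converges to a constant determined by a few scalar equations. This
has been shown by leave-one-out arguments \citep{EK13,EK18}, approximate
message passing \citep{BM12,DM16}, and Gaussian comparison
\citep{TAH18,CMW23}. For designs with independent entries, the constant
depends only on the first two moments of the entries \citep{HS23}.

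These results are laws of large numbers, analogous to the
Marchenko--Pastur law. They do not give the distribution of the error
around its prediction, nor do they say whether that distribution is
universal. What is missing is the analogue of the central limit theorem
(CLT) of \citet{BS04}. Let \(A\) be a random matrix whose rows and columns
are indexed by disjoint sets \(I\) and \(J\) of sizes \(n\) and \(p\). For
convex losses \(\ell_i\) and penalties \(r_j\), let \(\widehat w\) attain
\begin{equation}\label{eq:F}
 F_n=\min_{w\in\R^J}\Big\{\sum_{i\in I}\ell_i\big((Aw)_i\big)
       +\sum_{j\in J}r_j(w_j)\Big\}.
\end{equation}
Put \(z_j=\widehat w_j\) and \(z_i=\ell_i'((A\widehat w)_i)\), and consider
the coordinate statistics
\[
 T_n(\varphi)=\sum_{k\in I\cup J}\varphi_k(z_k).
\]
In linear regression, \(\widehat w\) is the error vector, and the choice
\(\varphi_j(u)=u^2\), \(\varphi_i=0\) gives the squared error.

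For quadratic problems, such statistics are functions of a sample
covariance matrix, and random matrix theory applies; see \citet{LXW21} and
\citet{LLW26}. For nonlinear estimators, \citet{LBE18} and \citet{BSZ22}
proved asymptotic normality of single coordinates. \citet{Louart26} proved
a CLT for linear functionals, centered by their expectations, with a smooth
loss and a quadratic penalty; his covariates may be dependent.
\citet{Bellec23} estimated the squared error to accuracy \(n^{-1/2}\) under
Gaussian designs. \citet{PL26} found the limit law of the difference
between estimated and realized prediction errors in unpenalized logistic
regression, including certain non-Gaussian designs. For the optimal value,
the universality bound of \citet{HS23}, which allows general constraint
sets, has order about \(n^{-1/6}\) for \(F_n/n\). In statistical mechanics,
\citet{ST02} obtained CLTs for the order parameters of the Gardner model,
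and \citet{CDP17} for the free energy of mixed \(p\)-spin models with an
external field. To our knowledge, the limit law of the squared error of a
general penalized M-estimator has remained open.

We settle this problem for separable, strongly convex penalties. Both
\(F_n\) and \(T_n(\varphi)\) have Gaussian fluctuations of order
\(\sqrt n\) around their finite-dimensional mean-field predictions. The
covariances do not depend on the law of the standardized entries. The means
do, through an explicit third-moment term. We require no density and no
Gaussian moment matching, and we allow the Huber loss, the elastic net and
sign or box constraints.

The strategy comes from \citet{LLW26}. They write an eigenvector statistic
as the derivative of a perturbed log determinant, apply a joint CLT to the
log determinants, and pass to the derivative by a uniform
finite-difference bound. Here the optimal value replaces the log
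determinant, because \(T_n(\varphi)\) is the derivative of \(F_n\) under a
perturbation in the direction \(\varphi\). Three obstacles arise. No joint
CLT for the values is available, so we prove one. The value is not
analytic in the perturbation, and in general it is not even twice
continuously differentiable. We therefore replace analyticity by a bound on
the number of coordinates near a kink. Finally, the bias must also be
differentiated, which requires an expansion of \(\E F_n\) with error
\(O(n^\epsilon)\).

Our first application is the estimation error of penalized robust
regression, with random noise and coefficients. The second concerns
universality. Symmetry of the noise or of the signal removes the
third-moment term, but an example with nonnegative ridge regression shows
that it is present in general.

Section~\ref{sec:main} contains the limit theorems and
Section~\ref{sec:app} the applications. Section~\ref{sec:proofs} proves
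them in that order and ends with the two supporting lemmas.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We call the elements of \(I\cup J\) sites, and \(I,J\) the two sides. Put
\[
 c_i=\ell_i^*,\quad\sigma_i=1\quad(i\in I),\qquad
 c_j=r_j,\quad\sigma_j=-1\quad(j\in J),\qquad W_k=(c_k^*)',
\]
where \(^*\) denotes the convex conjugate. The functions \(c_k\) are
deterministic, closed, proper and convex, and they may depend on \(n\). In
the following assumptions, \(K\) and \(C_\nu\) do not depend on \(n\).
\begin{itemize}
\item[(H1)] The entries of \(A\) are independent, with \(\E A_{ij}=0\),
\(\E A_{ij}^2=1/n\), and \(\E|\sqrt nA_{ij}|^\nu\le C_\nu\) for every
\(\nu\). We write \(\kappa_{ij}=\E(\sqrt nA_{ij})^3\).
\item[(H2)] \(K^{-1}\le p/n\le K\).
\item[(H3)] Each \(W_k\) is \(K\)-Lipschitz on \(\R\), and its right
derivative \(W_k'\) exists and has variation at most \(K\) on every unit
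interval. Also \(n^{-1}\sum_k|W_k(0)|^\nu\le C_\nu\) for every \(\nu\).
\item[(H4)] \(n^{-1}\sum_kW_k(0)^2\ge K^{-1}\), and each side contains at
least \(n/K\) sites with \(W_k(K)-W_k(-K)\ge K^{-1}\).
\end{itemize}
The Lipschitz condition means that every \(c_k\) is \(K^{-1}\)-strongly
convex. For the Huber loss and the elastic net, \(W_k\) is piecewise linear
with two kinks. Condition (H4) excludes degenerate problems. A family
\(\varphi=(\varphi_k)\) of \(C^2\) functions is \emph{admissible} if each
\(\varphi_k''\) is bounded by \(K\) and \(K\)-Lipschitz, and
\(n^{-1}\sum_k|\varphi_k'(0)|^\nu\le C_\nu\) for every \(\nu\).

For \(\gamma\ge0\), define
\[
 e_k(x,\gamma)=\max_u\{xu-c_k(u)-\gamma u^2/2\},\qquad
 Z_k(x,\gamma)=\partial_xe_k(x,\gamma).
\]
Thus \(Z_k\) is the maximizer; \(Z_k'\) denotes its right derivative in
\(x\). Let \(\theta=(v_I,v_J,\gamma_I,\gamma_J)\). For quantities indexed
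by the two sides, a subscript \(k\) refers to the side containing \(k\).
With \(G_k\sim N(0,v_k)\), put
\[
 \zeta_k=Z_k(G_k,\gamma_k),\qquad \zeta_k'=Z_k'(G_k,\gamma_k),\qquad
 \E\zeta_k'':=\E(G_k\zeta_k')/v_k .
\]
The usual mean-field equations, abbreviated as \(\theta=\Phi(\theta)\), are
\begin{equation}\label{eq:fp}
 v_I=\frac1n\sum_{j}\E\zeta_j^2,\quad v_J=\frac1n\sum_{i}\E\zeta_i^2,\quad
 \gamma_I=\frac1n\sum_{j}\E\zeta_j',\quad\gamma_J=\frac1n\sum_{i}\E\zeta_i'.
\end{equation}
Here and below \(i\) ranges over \(I\) and \(j\) over \(J\). These are the
stationarity conditions of
\[
 \cP_n(\theta)=\frac1n\sum_k\sigma_k\E e_k(G_k,\gamma_k)
       +\frac12(\gamma_Iv_J-\gamma_Jv_I).
\]
At the solution of \eqref{eq:fp}, define \(f_n=\cP_n(\theta)\),
\(\Theta_n(\varphi)=n^{-1}\sum_k\E\varphi_k(\zeta_k)\), and
\begin{equation}\label{eq:m}
 m_n=\frac1{6n^2}\sum_{i,j}\kappa_{ij}\big\{\E\zeta_i''\,\E\zeta_j^3
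   +\E\zeta_i^3\,\E\zeta_j''-6\,\E(\zeta_i\zeta_i')\,\E(\zeta_j\zeta_j')\big\}.
\end{equation}
For an admissible \(\varphi\), the \emph{perturbed problem} is given by
\begin{equation}\label{eq:pert}
 c_k^s=c_k-s\sigma_k\varphi_k .
\end{equation}
Its quantities are written \(\theta(s)\), \(f_n(s)\), \(Z_k^s\), and so on.
A dot denotes the derivative at \(s=0\).

\begin{lemma}\label{lem:fp}
Assume (H2)--(H4). The system \eqref{eq:fp} has a unique solution in
\((0,\infty)^4\), and its coordinates are bounded away from zero and
infinity uniformly in \(n\). For admissible \(\varphi\) there is
\(s_0>0\) such that the problems \eqref{eq:pert}, \(|s|\le s_0\), satisfy
(H3)--(H4) with common constants. The functions \(\theta(s)\), \(f_n(s)\)
and \(m_n(s)\) are smooth, with derivatives bounded uniformly in \(n\),
and \(f_n'(s)=\Theta_n(\varphi;s)\).
\end{lemma}

\subsection{Joint central limit theorems for values and coordinate statistics}

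We write \(X_n\approx N(\mu_n,V_n)\) if \((\mu_n,V_n)\) is bounded and
\(X_n\Rightarrow N(\mu,V)\) along every subsequence on which
\((\mu_n,V_n)\to(\mu,V)\). Singular \(V\) is allowed.

We first define the covariance of two optimal values. Consider two
problems, labeled \(a\) and \(b\). Let \((G_k^a,G_k^b)\) be centered
Gaussian with variances \(v_k^a,v_k^b\) and covariance \(q\), and set
\[
 \Psi_k(q)=\Cov\{e_k^a(G_k^a,\gamma_k^a),e_k^b(G_k^b,\gamma_k^b)\}.
\]
Gaussian integration by parts gives \(\Psi_k'(q)=\E\zeta_k^a\zeta_k^b\).
We show in Section~\ref{sec:pv} that the system
\[
 q_I=\frac1n\sum_j\Psi_j'(q_J),\qquad q_J=\frac1n\sum_i\Psi_i'(q_I),
 \qquad q_k^2\le v_k^av_k^b,
\]
has a unique solution. At this solution, put
\begin{equation}\label{eq:Gamma}
 \Gamma_n^{ab}=\frac1n\sum_k\Psi_k(q_k)-q_Iq_J .
\end{equation}

\begin{thm}[CLT for optimal values]\label{thm:value}
Assume (H1)--(H4). For every \(\epsilon>0\),
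\begin{equation}\label{eq:mean}
 \E F_n=nf_n+\sqrt n\,m_n+O(n^\epsilon).
\end{equation}
For any fixed number \(N\) of such problems with the same design,
\[
 \big(n^{-1/2}(F_n^a-nf_n^a)\big)_{a=1}^N
 \approx N\big((m_n^a),(\Gamma_n^{ab})\big).
\]
\end{thm}

For an admissible \(\varphi\), define
\begin{equation}\label{eq:Ups}
 \Upsilon_k=\varphi_k(\zeta_k)+\frac{\sigma_k}2
   \Big(\frac{\dot v_k}{v_k}G_k\zeta_k-\dot\gamma_k\zeta_k^2\Big),\qquad
 \varrho=\frac{\dot v_Iv_J+v_I\dot v_J}{2\sqrt{v_Iv_J}} .
\end{equation}
The vector \(\dot\theta\) solves the four linear equations obtained by
differentiating \eqref{eq:fp}.

\begin{thm}[CLT for coordinate statistics]\label{thm:stat}
Assume (H1)--(H4), and let \(\varphi^1,\ldots,\varphi^N\) be admissible.
Then
\[
 \big(n^{-1/2}\{T_n(\varphi^a)-n\Theta_n(\varphi^a)\}\big)_{a=1}^N
 \approx N(\mu_n,V_n),
\]
where, with the superscript \(a\) indicating the direction \(\varphi^a\),
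\begin{equation}\label{eq:muV}
 \mu_n^a=\dot m_n^a,\qquad
 V_n^{ab}=\frac1n\sum_k\Cov(\Upsilon_k^a,\Upsilon_k^b)-\varrho^a\varrho^b .
\end{equation}
\end{thm}

\begin{remark}
Strong convexity is used throughout. The theorems cover the elastic net
with any fixed positive quadratic weight, but not the pure Lasso or
unpenalized estimators. They also do not cover correlated covariates, or
discontinuous statistics such as the size of the support.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Estimation error of penalized robust regression}

In the linear model \(Y=A\beta+\varepsilon\), consider
\[
 \widehat\beta=\operatorname*{arg\,min}_b
 \Big\{\sum_i\rho\big(Y_i-(Ab)_i\big)+\sum_jr(b_j)\Big\},\qquad
 \mathcal R_n=n^{-1}\|\widehat\beta-\beta\|^2 .
\]
The quantity \(\mathcal R_n\) is also the conditional prediction risk at a
new row of the design. It equals \(T_n(\varphi)/n\) for
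\(\ell_i(x)=\rho(\varepsilon_i-x)\), \(r_j(w)=r(\beta_j+w)\),
\(\varphi_i=0\) and \(\varphi_j(u)=u^2\). For fixed \(\varepsilon\) and
\(\beta\), Theorem~\ref{thm:stat} applies directly.

Now let \((\varepsilon_i)\) and \((\beta_j)\) be i.i.d.\ sequences,
independent of each other and of \(A\). A bar means that all expectations
and covariances in Section~\ref{sec:main} also average over
\(\varepsilon\) and \(\beta\). Barred quantities retain the ratio \(p/n\).

\begin{thm}\label{thm:risk}
Assume (H1)--(H2), with \(\kappa_{ij}=\kappa\). Let \(\rho\) and \(r\) be
closed convex functions such that \(\rho'\) and \((r^*)'\) are nonconstant
and Lipschitz, with derivatives of uniformly bounded variation on unit
intervals. Suppose that \(\rho'(\varepsilon_1)\) and \(\beta_1\) have all
moments, and that \(\PP\{\rho'(\varepsilon_1)\ne0\}>0\). Then
\[
 \sqrt n(\mathcal R_n-\bar v_I)\approx
 N\Big(\bar\mu_n,\ \Var\bar\Upsilon_i+\frac pn\Var\bar\Upsilon_j-\bar\varrho^2\Big).
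\]
\end{thm}

For the Huber loss, \(\rho'\) is bounded, so the noise needs no moments.

\subsection{Dependence on the third moment of the design}

\begin{col}\label{col:sym}
In Theorem~\ref{thm:risk}, \(\bar\mu_n=0\) in each of the following cases:
\(\kappa=0\); \(\rho\) is even and \(\varepsilon_1\) is symmetric; \(r\) is
even and \(\beta_1\) is symmetric. The limit law is then the same as for a
Gaussian design.
\end{col}

\begin{example}\label{ex}
Consider nonnegative ridge regression, with \(\rho(u)=u^2/2\),
\(r(b)=b^2/4\) for \(b\ge0\), and \(r(b)=\infty\) for \(b<0\). Let
\(p=2n\), \(\beta=0\), \(\E\varepsilon_1=0\) and \(\E\varepsilon_1^2=1\).
Under the assumptions of Theorem~\ref{thm:risk},
\[
 \sqrt n\Big(\mathcal R_n-\frac13\Big)\Rightarrow
 N\Big(-\frac{\kappa\,\E\varepsilon_1^3}{18\sqrt{6\pi}},\
       \frac{38}{729}+\frac{\E\varepsilon_1^4-1}9\Big).
\]
With skewed noise, a Gaussian design and a standardized asymmetric
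Bernoulli design thus have the same limiting risk and variance, but
different limit laws.
\end{example}

\section{Proofs}\label{sec:proofs}

Constants \(c,C>0\) depend only on the constants in the assumptions. An
event holds with overwhelming probability (w.o.p.) if it fails with
probability \(O(n^{-\nu})\) for every \(\nu\). We write \(X\prec Y\), or
\(X=O_\prec(Y)\), if \(|X|\le n^\epsilon Y\) w.o.p.\ for every
\(\epsilon>0\), uniformly in all indices and parameters. The variables below
have polynomially bounded moments, so exceptional events can be ignored in
conditional and unconditional expectations.

We normalize \(c_k^*(0)=\varphi_k(0)=0\) and put
\(b_k=1+|W_k(0)|+|\varphi_k'(0)|\). Then \(b_k\prec1\), and
\(n^{-1}\sum_kb_k^\nu\) is bounded for each \(\nu\). We use the following
standard consequences of (H1)--(H2); see \citet{BSbook}. First,
\(\|A\|\le C\) w.o.p. Second, for independent rows or columns \(a,a'\) of
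\(A\), and deterministic \(x\) and \(Q\),
\begin{equation}\label{eq:ld}
 a\cdot x\prec n^{-1/2}\|x\|,\qquad
 |a^\T Qa-n^{-1}\tr Q|+|a^\T Qa'|\prec n^{-1/2}\|Q\|.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:value}}\label{sec:pv}

We interpolate between \eqref{eq:F} and a decoupled problem, following
\citet{Guerra01}. A related path is used for first-order asymptotics by
\citet{ZLTL26}. Let \(\theta\) solve \eqref{eq:fp}. For \(t\in[0,1]\), let
\(y_k\sim N(0,(1-t)v_k)\) be independent of each other and of \(A\), and put
\[
 F_{n,t}=\min_{z_J}\max_{z_I}\Big[\sqrt t\,z_I^\T Az_J
  +\sum_k\sigma_k\Big\{y_kz_k-c_k(z_k)-\frac{1-t}2\gamma_kz_k^2\Big\}\Big].
\]
Then \(F_{n,1}=F_n\). The unique saddle point is characterized by
\begin{equation}\label{eq:kkt}
 z=U(x),\quad x=Mz+y,\qquad
 M=\sqrt t\begin{pmatrix}0&A\\-A^\T&0\end{pmatrix},\quad
 U_k=Z_k(\cdot,(1-t)\gamma_k).
\end{equation}
Each \(U_k\) is nondecreasing and \(K\)-Lipschitz, and \(M\) is
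antisymmetric. For two fields \(y,y'\), this gives
\(\|z-z'\|^2\le K(z-z')\cdot(x-x')=K(z-z')\cdot(y-y')\). Hence
\begin{equation}\label{eq:stab}
 \|z(y)-z(y')\|\le K\|y-y'\|,\qquad
 \|u-z\|\le(1+K\|M\|)\,\|u-U(Mu+y)\|
\end{equation}
for every vector \(u\). For the second bound, note that
\(u'=U(Mu+y)\) solves \eqref{eq:kkt} with field \(y+M(u-u')\).

For a diagonal matrix \(0\le D\le K\), let
\[
 R(D)=(\bI-DM)^{-1}D=D^{1/2}(\bI-D^{1/2}MD^{1/2})^{-1}D^{1/2}.
\]
Then \(\|R(D)\|\le K\), the quadratic form of \(R(D)\) is nonnegative, and
\((\bI-DM)^{-1}=\bI+R(D)M\). Write \(R=R(\diag U'(x))\). If \(t<1\), then
\(x\) has a density, because \(y\mapsto x\) is bi-Lipschitz. In that case
\(\partial z/\partial y=R\) almost surely. Define \(\widehat\theta\) by
\[
 \widehat v_I=\frac{\|z_J\|^2}n,\quad\widehat v_J=\frac{\|z_I\|^2}n,\quad
 \widehat\gamma_I=\frac1n\sum_jR_{jj},\quad
 \widehat\gamma_J=\frac1n\sum_iR_{ii},
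\]
and put \(\Lambda=n^{-1/2}+|\widehat\theta-\theta|\).

For a set \(B\) of sites, let \(z^B\) solve \eqref{eq:kkt} with \(U_k\)
replaced by zero for \(k\in B\), and let \(x^B=Mz^B+y\). Let \(\cF_B\) be
generated by the entries of \(M\) and \(y\) having no index in \(B\), so that
\(z^B\) is \(\cF_B\)-measurable. Let \(M_k\) be the \(k\)th row of \(M\).
For \(\lambda\in\R^B\), define \(z^B(\lambda)\) in the same way as \(z^B\),
with field \(y-\sum_{k\in B}\lambda_kM_k\). Outside \(B\) we then have
\(z=z^B(z_B)\). The next lemma is proved in Section~\ref{sec:cav}.

\begin{lemma}\label{lem:cav}
The following hold uniformly in \(t\in[0,1]\) and \(|B|\le2\).
\begin{itemize}
\item[(a)] W.o.p.\ \(c\le\widehat v_I,\widehat v_J\le C\). Also
\(\|z-z^B\|+\|x^B\|_\infty+\|z^B\|_\infty\prec1\).
\item[(b)] Given \(\cF_B\), the variables \(x_k^B\), \(k\in B\), are
independent. The conditional distribution function of \(x_k^B\) is within
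\(O_\prec(\Lambda)\) of that of \(G_k\).
\item[(c)] If \(\lambda_0\prec1\), then uniformly in
\(|\lambda|\le\lambda_0\) and \(k\in B\),
\[
 M_k\cdot\{z^B(\lambda)-z^B\}=-t\gamma_k\lambda_k+O_\prec(\Lambda).
\]
\item[(d)] \(\E\Lambda^2\prec n^{-1}\), and
\(\E|\sum_k\varphi_k(z_k)-n\Theta_n(\varphi)|^2\prec n\) for admissible
\(\varphi\).
\end{itemize}
\end{lemma}

\paragraph{The expectation.}
Let \(n^{-2}\le t\le1-n^{-1}\) and \(\eta=\sqrt{1-t}\). The envelope theorem
and integration by parts in \(y\) give
\begin{equation}\label{eq:dt}
 \frac d{dt}\E F_{n,t}=\frac1{2t}\sum_{i,j}\E(M_{ij}z_iz_j)
  +\frac n2\E\big(v_J\widehat\gamma_I-v_I\widehat\gamma_J
       +\gamma_I\widehat v_J-\gamma_J\widehat v_I\big).
\end{equation}
Fix \(B=\{i,j\}\). For \(|a|\le a_0=1/(2K)\), let \(\psi(a)\) be the
expectation of \(z_iz_j\) when \(M_{ij}=-M_{ji}\) is set equal to \(a\).
This change does not affect \(z^B\) or \(x^B\). By \eqref{eq:stab} with
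\(u=z^B\), we still have \(z_i,z_j\prec1\). We compare \(\psi\) with
\(\psi_0(a)=\E u_1u_2\), where
\begin{equation}\label{eq:two}
 u_1=Z_i(G_i+au_2,\gamma_I),\qquad u_2=Z_j(G_j-au_1,\gamma_J),
\end{equation}
and \(G_i,G_j\) are independent. By Lemma~\ref{lem:cav}(c), \((z_i,z_j)\)
solves \eqref{eq:two} with inputs \(x_i^B+O_\prec(\Lambda)\) and
\(x_j^B+O_\prec(\Lambda)\) in place of \(G_i,G_j\). The solution is Lipschitz
in the inputs. Parts (b) and (d) therefore give
\begin{equation}\label{eq:psi0}
 \|\psi-\psi_0\|_\infty\prec n^{-1/2}.
\end{equation}

Both functions are smooth. To see this, condition on everything except
\((y_i,y_j)\), and let \(S(y_i,y_j)\) be the value of \((z_i,z_j)\) at
\(a=0\). This map is \(K\)-Lipschitz, and \(S(0)\prec1\). For general \(a\),
the solution is \(S(u)\), where \(u-aS^\perp(u)=(y_i,y_j)\) and
\(S^\perp=(S_2,-S_1)\). The map \(u\mapsto u-aS^\perp(u)\) is bi-Lipschitz
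with constant \(2\). If \(\pi\) is the Gaussian density of \((y_i,y_j)\),
then
\[
 \psi(a)=\E\int S_1(u)S_2(u)\,\pi\big(u-aS^\perp(u)\big)
       \det\big(\bI-a\nabla S^\perp(u)\big)\,du.
\]
Differentiating in \(a\) and changing variables back gives
\(\|\psi^{(\nu)}\|_\infty\prec\eta^{-\nu}\) for each \(\nu\). The same
argument gives \(\|\psi_0^{(\nu)}\|_\infty\prec1\). Now apply the
interpolation inequality
\[
 \|f^{(l)}\|_\infty\le C_\nu\big(d^{-l}\|f\|_\infty
      +d^{\nu-l}\|f^{(\nu)}\|_\infty\big),\qquad l<\nu,\quad0<d\le a_0,
\]
to \(f=\psi-\psi_0\), with \(d=\eta n^{-\epsilon}\) and \(\nu\) large. By
\eqref{eq:psi0} and \(\eta\ge n^{-1/2}\),
\begin{equation}\label{eq:psi}
 \psi''(0)-\psi_0''(0)\prec n^{-1/2}\eta^{-2},\qquad
 \|\psi'''\|_\infty\prec1+n^{-1/2}\eta^{-3}\le2\eta^{-2}.
\end{equation}
If \(Z_i,Z_j\) are smooth, differentiating \eqref{eq:two} at \(a=0\) gives
\[
 u_1'=\zeta_i'\zeta_j,\quad u_2'=-\zeta_j'\zeta_i,\quad
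 u_1''=\zeta_i''\zeta_j^2-2\zeta_i\zeta_i'\zeta_j',\quad
 u_2''=\zeta_j''\zeta_i^2-2\zeta_j\zeta_i'\zeta_j'.
\]
Thus \(\psi_0''(0)\) is the expression in braces in \eqref{eq:m}. The
general case follows by mollification, since the resulting functions
\(\psi_0\) converge uniformly and have bounded third derivatives.

Since \(|M_{ij}|\le a_0\) w.o.p., Taylor's formula gives
\[
 \frac1{2t}\E(M_{ij}z_iz_j)=\frac1{2n}\E\,\partial_a(z_iz_j)
  +\frac{\sqrt t\,\kappa_{ij}}{4n^{3/2}}\psi''(0)+O_\prec(n^{-2}\eta^{-2}),
\]
where the derivative is taken at \(a=M_{ij}\). From
\(\partial_az_k=R_{ki}z_j-R_{kj}z_i\) we obtain
\[
 \partial_a(z_iz_j)=z_j^2R_{ii}-z_i^2R_{jj}+z_iz_j(R_{ji}-R_{ij}).
\]
The sum of the last term over \(i,j\) is \(O(\|z\|^2)\). Substituting into
\eqref{eq:dt} and using \eqref{eq:psi},
\begin{align*}
 \frac d{dt}\E F_{n,t}
 &=\frac n2(\gamma_Iv_J-\gamma_Jv_I)+\frac32\sqrt{tn}\,m_n+O_\prec(\eta^{-2})\\
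 &\quad+\frac n2\E\{(\widehat v_I-v_I)(\widehat\gamma_J-\gamma_J)
            -(\widehat v_J-v_J)(\widehat\gamma_I-\gamma_I)\}.
\end{align*}
The second line is \(O_\prec(1)\) by Lemma~\ref{lem:cav}(d), and the integral
of \(\eta^{-2}\) is \(O(\log n)\). For the remaining values of \(t\),
\eqref{eq:dt} is \(O(n/\sqrt t)\), which contributes \(O(1)\). Since
\(\E F_{n,0}=\sum_k\sigma_k\E e_k(G_k,\gamma_k)\), integration proves
\eqref{eq:mean}.

\paragraph{A martingale approximation.}
Take \(t=1\), and write \(g_k=x_k^{\{k\}}\) and
\(\E_k=\E(\cdot\mid\cF_{\{k\}})\). Lemma~\ref{lem:cav}(c) gives
\begin{equation}\label{eq:onesite}
 x_k+\gamma_kz_k=g_k+O_\prec(\Lambda),\qquad
 z_k=Z_k(g_k,\gamma_k)+O_\prec(\Lambda).
\end{equation}
Let \(F^{\{i\}}(\lambda)\) be the value of \eqref{eq:F} with \(\ell_i(x)\)
replaced by \(\lambda x\). By the minimax theorem,
\(F_n=\max_\lambda\{F^{\{i\}}(\lambda)-c_i(\lambda)\}\), with maximizer
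\(z_i\prec1\). The derivative of \(F^{\{i\}}\) is
\(M_i\cdot z^{\{i\}}(\lambda)=g_i-\gamma_I\lambda+O_\prec(\Lambda)\). As also
\(Z_i(g_i,\gamma_I)\prec1\), we get
\begin{equation}\label{eq:row}
 F_n-F^{\{i\}}(0)=e_i(g_i,\gamma_I)+O_\prec(\Lambda).
\end{equation}
Identify \(I\) with \(\{1,\ldots,n\}\), and let \(\E_{\le i}\) denote
conditioning on the first \(i\) rows. Orthogonality of martingale
differences gives
\[
 \E\Big|F_n-\E F_n-\sum_iN_i\Big|^2\prec1,\qquad
 N_i=\E_{\le i}(1-\E_i)e_i(g_i,\gamma_I).
\]
Moreover \(\E N_i^4\prec1\). By the martingale CLT, it remains to prove that
\begin{equation}\label{eq:condvar}
 \frac1n\sum_i\E_{\le i-1}(N_i^aN_i^b)-\Gamma_n^{ab}\to0
 \quad\text{in probability}.
\end{equation}

\paragraph{The covariance.}
Put \(L_I=n^{-1}\sum_i\E\zeta_i'^2\) and \(L_J=n^{-1}\sum_j\E\zeta_j'^2\).
From \(0\le\zeta_k'\le(K^{-1}+\gamma_k)^{-1}\) and \eqref{eq:fp},
\begin{equation}\label{eq:AT}
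 L_IL_J\le\frac{\gamma_J}{K^{-1}+\gamma_I}\cdot
           \frac{\gamma_I}{K^{-1}+\gamma_J}\le1-c.
\end{equation}
For \(0\le i\le n\), consider the system
\begin{equation}\label{eq:qi}
 q_I=\frac1n\sum_j\Psi_j'(q_J),\qquad
 q_J=\frac1n\sum_{i'\le i}\Psi_{i'}'(q_I).
\end{equation}
By Cauchy--Schwarz, the right sides preserve the box
\(q_k^2\le v_k^av_k^b\). Since
\(\Psi_k''=\E(\zeta_k^a)'(\zeta_k^b)'\), their Lipschitz constants are at most
\((L_J^aL_J^b)^{1/2}\) and \((L_I^aL_I^b)^{1/2}\). By \eqref{eq:AT}, their
composition is a contraction. Thus \eqref{eq:qi} has a unique solution
\(q(i)\), and \(q(i)-q(i-1)\prec n^{-1}\).

Fix \(i\). Let \(\widetilde A\) share the first \(i\) rows of \(A\), with the
other rows resampled. Let \(z\) solve problem \(a\) for \(A\), and let
\(\widetilde z\) solve problem \(b\) for \(\widetilde A\). In this paragraph,
\(\E_k\) integrates over row or column \(k\) of both matrices, and
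\(\simeq\) means equality up to \(O(n^{-c})\) in \(L^1\). Put
\[
 \widehat q_I=\frac1n\sum_jz_j\widetilde z_j,\qquad
 \widehat q_J=\frac1n\sum_{i'\le i}z_{i'}\widetilde z_{i'},
\]
and project \(\widehat q\) onto the box. By Lemma~\ref{lem:cav}(d), the
projection changes it by a term \(\simeq0\). By \eqref{eq:onesite},
\(z_k\widetilde z_k\simeq Y_k:=Z_k^a(g_k,\gamma_k^a)Z_k^b(\widetilde g_k,\gamma_k^b)\).

We use the second-moment form of fluctuation averaging \citep{EKY13}. Let
\(B=\{k,l\}\) with \(k\ne l\). The operators \(\E_k,\E_l\) commute. Hence, if
\(\E_lY_k^B=Y_k^B\) and \(\E_kY_l^B=Y_l^B\), then
\begin{equation}\label{eq:FA}
 \E\{(1-\E_k)Y_k\cdot(1-\E_l)Y_l\}
 =\E\{(1-\E_k)(Y_k-Y_k^B)\cdot(1-\E_l)(Y_l-Y_l^B)\}.
\end{equation}
Define \(Y_k^B\) by using \(x_k^B,\widetilde x_k^B\) in place of
\(g_k,\widetilde g_k\). By \eqref{eq:ld},
\(g_k-x_k^B=M_k\cdot(z^{\{k\}}-z^B)\prec n^{-1/2}\), so \eqref{eq:FA} is
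\(O_\prec(n^{-1})\). We may therefore replace \(Y_k\) by \(\E_kY_k\) in the
averages defining \(\widehat q\).

Under \(\E_k\), the pair \((g_k,\widetilde g_k)\) is a sum of independent
centered vectors with third absolute moments \(O_\prec(n^{-3/2})\). Its
variances are \(\simeq v_k^a,v_k^b\). If \(k\in J\) or \(k\le i\), its
covariance is \(\simeq\widehat q_k\). Lindeberg replacement, after
truncating and mollifying the locally Lipschitz test function, gives
\(\E_kY_k\simeq\Psi_k'(\widehat q_k)\). Thus \(\widehat q\) solves
\eqref{eq:qi} approximately, and contraction gives
\(\widehat q\simeq q(i)\). The same replacement, together with conditional
independence of the resampled rows, yields
\[
 \E_{\le i-1}(N_i^aN_i^b)
 =\E_{\le i-1}\big\{(1-\E_i)e_i^a(g_i,\gamma_I^a)\cdot
        (1-\E_i)e_i^b(\widetilde g_i,\gamma_I^b)\big\}
 \simeq\Psi_i(q_I(i)).
\]
Finally, \(q(i)\) is a stationary point of
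\[
 \Xi_i(q)=\frac1n\sum_{i'\le i}\Psi_{i'}(q_I)+\frac1n\sum_j\Psi_j(q_J)-q_Iq_J .
\]
Hence
\(\Xi_i(q(i))-\Xi_{i-1}(q(i-1))=n^{-1}\Psi_i(q_I(i))+O_\prec(n^{-2})\). We have
\(\Xi_0(q(0))=0\) because \(q_J(0)=0\), and \(\Xi_n(q(n))=\Gamma_n^{ab}\).
Summing over \(i\) proves \eqref{eq:condvar} and the theorem.

\subsection{Proof of Theorem~\ref{thm:stat}}

The quantities \(T_n,\Theta_n,\dot m_n,\Upsilon_k,\varrho\) are linear in
\(\varphi\). By the Cram\'er--Wold device, it suffices to treat one family.
Take \(t=1\). Let \(F(s)\) and \(z(s)\) be the value and saddle point of
the problem \eqref{eq:pert}, and put \(T(s)=\sum_k\varphi_k(z_k(s))\). The
envelope theorem gives
\begin{equation}\label{eq:env}
 F'(s)=T(s).
\end{equation}
For a function \(u\) of \(s\), write \(\delta_su=\{u(s)-u(0)\}/s\). The
following bound takes the place of analyticity in \citet{LLW26}.

\begin{lemma}\label{lem:fd}
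If \(n^{-1/5}\le h\le s_0\) and \(0<s\le h\), then
\(\|\delta_sz\|\le C\sqrt n\) w.o.p., and
\[
 \E\|\delta_sz-\delta_hz\|^2\le Cnh^{1/4}.
\]
The same holds for \(z^{\{i\}}\), uniformly in \(i\).
\end{lemma}

\begin{proof}
We have \(z(s)=W(X(s))\), where \(X(s)=Mz(s)+s\sigma\varphi'(z(s))\) and
products are taken coordinatewise. Let \(D_s\) be the diagonal matrix of
secant slopes of \(W_k\) between \(X_k(0)\) and \(X_k(s)\), with the value
\(W_k'(X_k(0))\) if these points coincide. Then
\[
 \delta_sz=D_s\delta_sX,\qquad \delta_sX=M\delta_sz+\sigma\varphi'(z(s)).
\]
So \(\delta_sz=R(D_s)\sigma\varphi'(z(s))\), which proves the first bound,
also with any one site deleted. Subtracting the equations for \(s\) and
\(h\),
\[
 (\bI-D_sM)(\delta_sz-\delta_hz)
 =D_s\sigma\{\varphi'(z(s))-\varphi'(z(h))\}+(D_s-D_h)\delta_hX.
\]
Therefore, w.o.p.,
\begin{equation}\label{eq:sec}
 \|\delta_sz-\delta_hz\|\le Ch\sqrt n+C\|(D_s-D_h)\delta_hX\|.
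\end{equation}

Applying \eqref{eq:onesite} to the perturbed problem gives
\begin{equation}\label{eq:Xs}
 X_k(s)+\gamma_k(0)W_k(X_k(s))
 =g_k(s)+O\big(s(b_k+|z_k(s)|)\big)+O_\prec(\Lambda(s)).
\end{equation}
The left side is a bi-Lipschitz function of \(X_k(s)\). Since \(M_k\) is
independent of \(z^{\{k\}}(\cdot)\), we have \(\|g_k(s)\|_{L^4}\le C\) and
\(\|g_k(s)-g_k(0)\|_{L^4}\le Cs\). Since \(\Lambda\le C\) w.o.p.,
Lemma~\ref{lem:cav}(d) gives \(\|\Lambda(s)\|_{L^4}\prec n^{-1/4}\). It
follows that \(\|z_k(s)\|_{L^4}\le Cb_k\) and
\begin{equation}\label{eq:X4}
 \|X_k(s)-X_k(0)\|_{L^4}\le Cb_kh,\qquad0<s\le h.
\end{equation}

By \eqref{eq:X4}, both \(X_k(s)\) and \(X_k(h)\) lie within \(\sqrt h\) of
\(X_k(0)\), outside an event of probability \(Cb_k^4h^2\). In that case
\(|(D_s-D_h)_{kk}|\) is at most the variation of \(W_k'\) on that
neighborhood. We claim that this variation has expectation \(O(\sqrt h)\).
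Push the variation measure of \(W_k'\) forward by the bi-Lipschitz map in
\eqref{eq:Xs}. The image has bounded mass on unit intervals. By
\eqref{eq:Xs} at \(s=0\) and Lemma~\ref{lem:cav}(d), outside an event of
probability \(O(\sqrt h)\) only its mass within \(C\sqrt h\) of \(g_k(0)\)
matters. By Lemma~\ref{lem:cav}(b),(d),
\[
 \PP\{|g_k(0)-a|\le C\sqrt h\}\le C\sqrt h\,e^{-ca^2}+O_\prec(n^{-1/2}).
\]
Integration over \(|a|\le n^\epsilon\) proves the claim. Thus
\(\E(D_s-D_h)_{kk}^4\le Cb_k^4\sqrt h\). By Cauchy--Schwarz and
\eqref{eq:X4},
\[
 \E\|(D_s-D_h)\delta_hX\|^2\le Ch^{1/4}\sum_kb_k^4\le Cnh^{1/4}.
\]
With \eqref{eq:sec}, this proves the lemma for \(z\). Deleting site \(i\)
amounts to taking \(\ell_i=0\), which preserves the assumptions.
\end{proof}

\paragraph{From the derivative to a short difference quotient.}
We have \(\delta_sT=\varphi'(z(0))\cdot\delta_sz+O(s\|\delta_sz\|^2)\). Thus
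Lemma~\ref{lem:fd} gives \(\E|\delta_sT-\delta_hT|\le Cnh^{1/8}\). Take
\(h=n^{-1/5}\). By Lemma~\ref{lem:cav}(d),
\(\E|\delta_h(T-nf_n')|\prec n^{7/10}\). Since \(f_n\) has bounded
derivatives,
\[
 \E|\delta_s(T-nf_n')|\le Cn^{39/40},\qquad0<s\le n^{-1/5}.
\]
Put \(d=n^{-0.49}\). By \eqref{eq:env}, \(\delta_d(F-nf_n)\) is the average
of \(T-nf_n'\) over \([0,d]\). Hence
\begin{equation}\label{eq:short}
 \E\big|T_n(\varphi)-n\Theta_n(\varphi)-\delta_d(F-nf_n)\big|
 \le Cdn^{39/40}=o(\sqrt n).
\end{equation}
The expansion \eqref{eq:mean} is accurate enough to be divided by \(d\):
\begin{equation}\label{eq:bias}
 \E\,\delta_d(F-nf_n)=\sqrt n\,\delta_dm_n+O(n^\epsilon/d)
 =\sqrt n\,\dot m_n+o(\sqrt n).
\end{equation}

\paragraph{From the short quotient to a fixed one.}
The gradient of \(e_k^s(x,\gamma)\) in \((x,\gamma,s)\) is
\((Z,-Z^2/2,\sigma_k\varphi_k(Z))\) with \(Z=Z_k^s(x,\gamma)\), and it is
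locally Lipschitz. Thus, with \(Z=Z_k(x,\gamma_k)\),
\begin{equation}\label{eq:taylor}
 \frac{e_k^s(x+sx',\gamma_k(s))-e_k(x,\gamma_k)}s
 =Zx'-\frac{\dot\gamma_k}2Z^2+\sigma_k\varphi_k(Z)
  +O\big(s(b_k+|x|+|x'|)^2\big).
\end{equation}
Fix \(h\in(0,s_0]\). By \eqref{eq:row} and \eqref{eq:taylor},
\(\delta_dF-\delta_hF\) differs from a variable independent of row \(i\) by
\[
 Z_i(g_i(0),\gamma_I)\;M_i\cdot(\delta_dz^{\{i\}}-\delta_hz^{\{i\}})
\]
plus a term with \(L^2\) norm at most \(Chb_i^2+O_\prec(n^{-1/2}/d)\). By
Lemma~\ref{lem:fd}, the second factor has fourth moment at most
\(Ch^{1/4}\). The first has fourth moment at most \(Cb_i^4\). Since
\(n^{-1/2}/d=n^{-0.01}\), the Efron--Stein inequality over the rows gives
\begin{equation}\label{eq:ES}
 \limsup_{n\to\infty}n^{-1}\Var(\delta_dF-\delta_hF)\le Ch^{1/8}.
\end{equation}

\paragraph{The variance.}
Theorem~\ref{thm:value}, applied to the problems \(s=0\) and \(s=h\), gives
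\[
 n^{-1/2}(\delta_hF-\E\delta_hF)\approx N(0,V_{n,h}),\qquad
 V_{n,h}=h^{-2}(\Gamma_n^{hh}-2\Gamma_n^{h0}+\Gamma_n^{00}).
\]
We show that \(V_{n,h}=V_n+O(h)\), uniformly in \(n\). For two identical
problems the solution in \eqref{eq:Gamma} is \(q=v\). Let \(q\) now denote the
solution for the pair \((h,0)\), and put
\(d_k=\E(G_k^h-G_k^0)^2=v_k(h)+v_k-2q_k\). The fixed-point equations give
\(d_I=n^{-1}\sum_j\E(\zeta_j^h-\zeta_j^0)^2\).

For centered jointly Gaussian \(G,G'\) with equal variances, the Hermite
expansion gives
\(\E\{Z(G)-Z(G')\}^2\le\E Z'(G)^2\,\E(G-G')^2\). Rescaling \(G_j^h\) to
variance \(v_J\) and removing the perturbation from \(Z_j\) changes
\(\zeta_j^h\) by \(O(hb_j)\) in \(L^2\). Hence
\(\sqrt{d_I}\le Ch+\sqrt{L_Jd_J}\), and symmetrically. By \eqref{eq:AT},
\(d_I,d_J=O(h^2)\).

Regression on \(G_k^0\) now gives
\[
 \frac{G_k^h-G_k^0}h=\Big\{\frac{\dot v_k}{2v_k}+O(h)\Big\}G_k^0+\xi_k,\qquad
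 \Var\xi_k=\frac{d_k}{h^2}-\frac{\dot v_k^2}{4v_k}+O(h),
\]
where \(\xi_k\) is centered Gaussian and independent of \(G_k^0\). By
\eqref{eq:taylor}, the corresponding difference quotient of \(e_k\) is
\(\sigma_k\Upsilon_k+\zeta_k\xi_k\), up to \(O(hb_k^2)\) in \(L^2\). The terms
\(\Psi_k\) in \eqref{eq:Gamma} therefore contribute
\[
 \frac1n\sum_k\Var\Upsilon_k+\frac{v_Jd_I+v_Id_J}{h^2}
  -\frac{v_J\dot v_I^2}{4v_I}-\frac{v_I\dot v_J^2}{4v_J}+O(h)
\]
to \(V_{n,h}\). From this we subtract
\[
 \frac{v_I(h)v_J(h)-2q_Iq_J+v_Iv_J}{h^2}
 =\frac{\dot v_I\dot v_J}2+\frac{v_Jd_I+v_Id_J}{h^2}+O(h).
\]
The terms involving \(d_I,d_J\) cancel, leaving
\(n^{-1}\sum_k\Var\Upsilon_k-\varrho^2+O(h)\).

By \eqref{eq:short}, \eqref{eq:bias} and \eqref{eq:ES}, for each real \(u\),
\[
 \limsup_{n\to\infty}\Big|\E e^{\mathrm iu(T_n-n\Theta_n)/\sqrt n}
   -e^{\mathrm iu\dot m_n-u^2V_n/2}\Big|\le C(|u|h^{1/16}+u^2h).
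\]
Letting \(h\to0\) proves the theorem.

\subsection{Robust regression and the ridge example}

\paragraph{Proof of Theorem~\ref{thm:risk}.}
Here \(W_i(x)=-\rho'(\varepsilon_i-x)\) and \(W_j(x)=(r^*)'(x)-\beta_j\).
By the strong law, (H3)--(H4) hold almost surely for large \(n\). Thus
Theorem~\ref{thm:stat} applies conditionally on \((\varepsilon,\beta)\).

The proof of Lemma~\ref{lem:fp} in Section~\ref{sec:fp} applies also to the
barred system. The difference \(\cP_n-\bar\cP_n\) is an average of
independent centered smooth functions of \((\theta,s)\). By the Sobolev
inequality, each of its derivatives is \(O_P(n^{-1/2})\) uniformly on compact
sets. Hence \(\theta-\bar\theta=O_P(n^{-1/2})\), by \eqref{eq:fpstab}. Let
\(\mathcal D=\partial_s+\dot{\bar\theta}\cdot\nabla_\theta\), evaluated at
\(s=0\). Stationarity gives \(\Theta_n=\mathcal D\cP_n(\theta)\).
Differentiating \(\nabla_\theta\bar\cP_n(\bar\theta(s),s)=0\) gives
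\(\nabla_\theta\mathcal D\bar\cP_n(\bar\theta)=0\). Therefore
\[
 \Theta_n-\bar v_I=\mathcal D(\cP_n-\bar\cP_n)(\bar\theta)+O_P(n^{-1})
 =\frac1n\sum_k\{\E(\bar\Upsilon_k\mid\varepsilon,\beta)-\E\bar\Upsilon_k\}
  +O_P(n^{-1}).
\]
The classical CLT applies to this sum. Up to \(o_P(1)\), the conditional
mean in Theorem~\ref{thm:stat} is \(\bar\mu_n\), and the conditional variance
is
\(n^{-1}\sum_k\E\Var(\bar\Upsilon_k\mid\varepsilon,\beta)-\bar\varrho^2\).
These are deterministic, so the two Gaussian terms are asymptotically
independent. The law of total variance completes the proof.

\paragraph{Proof of Corollary~\ref{col:sym}.}
The case \(\kappa=0\) is immediate. Under either symmetry, the barred
versions of \(\E\zeta_k''\), \(\E\zeta_k^3\) and \(\E\zeta_k\zeta_k'\) vanish
on the corresponding side, for every \(s\). Hence \(\bar m_n(s)=0\).

\paragraph{Proof of Example~\ref{ex}.}
The perturbed penalty is \(\lambda b^2/2\) on \(b\ge0\), with
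\(\lambda=1/2+2s\). We omit the bars. With \(a=\lambda+\gamma_J\), we have
\(\zeta_j=(G_j)_+/a\) and \(\zeta_i=(G_i-\varepsilon_i)/(1+\gamma_I)\). The
solution of \eqref{eq:fp} is
\[
 \gamma_I=\frac1a,\quad\gamma_J=\frac a{a+1},\quad
 v_I=\frac1{a(a+2)},\quad v_J=\frac a{a+2},\quad\lambda=\frac{a^2}{a+1}.
\]
Only the middle term of \eqref{eq:m} survives, and
\[
 m_n(s)=-\frac{\kappa\,\E\varepsilon_1^3}{3\sqrt{2\pi}}\cdot
        \frac{a^{3/2}(a+2)^{1/2}}{(a+1)^3}.
\]
At \(s=0\) we have \(a=1\) and \(\dot a=8/3\), which gives the stated mean.
Moreover \(v_I=v_J=1/3\), and
\[
 \Upsilon_i=-\tfrac59G_i^2+\tfrac29G_i\varepsilon_i+\tfrac13\varepsilon_i^2,
 \qquad\Upsilon_j=\tfrac49(G_j)_+^2,\qquad\varrho=-\tfrac8{27}.
\]
Thus \(\Var\Upsilon_i=62/729+(\E\varepsilon_1^4-1)/9\),
\(2\Var\Upsilon_j=40/729\), and \(\varrho^2=64/729\).

\subsection{Proof of Lemma~\ref{lem:fp}}\label{sec:fp}

\paragraph{Regularity.}
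Let \(0\le\gamma\le C\), and let \(|s|\) be small. The map
\(Z_k^s(\cdot,\gamma)\) is \(W_k\) composed with the inverse of the
bi-Lipschitz map
\(x\mapsto x+\gamma W_k(x)-s\sigma_k\varphi_k'(W_k(x))\). Its derivative is
\(W_k'/[1+\{\gamma-s\sigma_k\varphi_k''(W_k)\}W_k']\), evaluated at the
inverse point. It is Lipschitz in \((\gamma,s)\) with constant
\(C(b_k+|x|)\). Hence these maps satisfy (H3)--(H4) with new constants. For
the second part of (H4), discard the small fraction of sites with large
\(b_k\).

Let \(G\) be standard normal, and set the right derivative \(c_k'(u+)\) equal
to \(\mp\infty\) to the left and right of the domain. Then
\[
 \PP\{Z_k^s(x+\sqrt vG,\gamma)\le u\}
 =\PP\{x+\sqrt vG\le c_k'(u+)+\gamma u-s\sigma_k\varphi_k'(u)\}.
\]
By strong convexity, the threshold has absolute value at least
\(c|u|-Cb_k\). We may therefore differentiate under the integral in \(u\).
It follows that the expectations of \(Z,Z^2,Z^3,\varphi_k(Z)\) are smooth in
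\((x,v,\gamma,s)\). On compact sets with \(v>0\), their derivatives are
bounded by constants times powers of \(b_k\). The same then holds for the
terms of \(\Phi\), \(\cP_n\) and \(m_n\).

\paragraph{A monotone operator.}
We use a Hilbert-space form of \eqref{eq:fp}, in the spirit of
\citet{CMW23} and \citet{BK23}. Let \(G,\xi\) be independent standard
normals. For families \(u=(u_k)\) of square-integrable functions of
\((G,\xi)\), put \(\langle u,w\rangle_I=n^{-1}\sum_i\E u_iw_i\). Define
\(\langle u,w\rangle_J\) likewise, and let \(\langle u,w\rangle\) be the sum
of the two. Set
\[
 \cB(u)_i=\|u\|_JG-\frac{\langle G,u\rangle_J}{\|u\|_I}u_i,\qquad
 \cB(u)_j=\|u\|_IG-\frac{\langle G,u\rangle_I}{\|u\|_J}u_j .
\]
If all \(u_k,w_k\) are nondecreasing in \(G\), Cauchy--Schwarz gives
\[
 \langle\cB(u),w\rangle\ge
 \|u\|_J\langle G,w\rangle_I-\|w\|_J\langle G,u\rangle_I
 +\|u\|_I\langle G,w\rangle_J-\|w\|_I\langle G,u\rangle_J,
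\]
with equality for \(w=u\). The right side is antisymmetric, so
\begin{equation}\label{eq:mono}
 \langle\cB(u),u\rangle=0,\qquad\langle\cB(u)-\cB(w),u-w\rangle\le0.
\end{equation}

\paragraph{Existence.}
For \(0<\delta\le1\), let \(\Phi_\delta\) be \(\Phi\) with \(\delta\) added to
both input variances. Suppose that \(\theta=\lambda\Phi_\delta(\theta)\) with
\(\lambda\in[0,1]\). Then \(\gamma_k\le C\). The family
\(u_k=Z_k(\sqrt{v_k}G+\sqrt\delta\xi,\gamma_k)\) satisfies \(u=W(x)\), where
\(x=\sqrt\lambda\cB(u)+\sqrt\delta\xi\). We have
\(\|x\|\le C(\|u\|+\sqrt\delta)\). By \eqref{eq:mono},
\[
 \|u-W(0)\|^2\le K\langle x,u-W(0)\rangle\le C(1+\|u\|).
\]
Thus \(v_k\le C\), and Schaefer's theorem gives a fixed point of
\(\Phi_\delta\). At this point \(\|u\|^2=v_I+v_J\) and
\(\|W(0)\|\le C(\|u\|+\sqrt\delta)\). For small \(\delta\), (H4) shows that
one of \(v_I,v_J\) is at least \(c\). By the second part of (H4), the \(u_k\)
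on that side then have average variance at least \(c\). This bounds the
other variance from below. The same condition bounds both \(\gamma_k\) from
below. Letting \(\delta\to0\) gives a solution \(\theta\) with the stated
bounds.

\paragraph{Stability.}
We claim that, for \(t\in[0,1]\) and any \(\widetilde\theta\) with
\(c\le\widetilde v_k\le C\) and \(0\le\widetilde\gamma_k\le C\),
\begin{equation}\label{eq:fpstab}
 |\widetilde\theta-\theta|\le
 C\big|\widetilde\theta-\Phi\big(t\widetilde\theta+(1-t)\theta\big)\big|.
\end{equation}
Denote the norm on the right by \(\delta\); we may assume that it is small.
Put \(y_k=\sqrt{(1-t)v_k}\,\xi\) and
\[
 \widetilde u_k=Z_k\big(\sqrt{t\widetilde v_k}\,G+y_k,\
        t\widetilde\gamma_k+(1-t)\gamma_k\big).
\]
Define \(u\) in the same way from \(\theta\). Then
\(\|\widetilde u\|_J^2=\widetilde v_I+O(\delta)\) and
\(\langle G,\widetilde u\rangle_J=\sqrt{t\widetilde v_J}\{\widetilde\gamma_I+O(\delta)\}\),
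and symmetrically. With \(U\) as in \eqref{eq:kkt},
\[
 u=U(\sqrt t\,\cB(u)+y),\qquad
 \widetilde u=U(\sqrt t\,\cB(\widetilde u)+y+w),\qquad\|w\|\le C\delta.
\]
By \eqref{eq:mono},
\(\|\widetilde u-u\|^2\le K\langle w,\widetilde u-u\rangle\). Hence
\(|\widetilde v_k-v_k|+\sqrt t\,|\widetilde\gamma_k-\gamma_k|\le C\delta\). In
particular \(t|\widetilde\theta-\theta|\le C\delta\), and the Lipschitz
property of \(\Phi\) gives \eqref{eq:fpstab}.

For \(t=1\), \eqref{eq:fpstab} proves uniqueness and bounds
\((\bI-\nabla\Phi(\theta))^{-1}\). The implicit function theorem gives the
smoothness assertions. By stationarity,
\(f_n'(s)=\partial_s\cP_n=\Theta_n(\varphi;s)\).

\subsection{Proof of Lemma~\ref{lem:cav}}\label{sec:cav}

The argument refines the leave-one-out method of \citet{EK18}, so as to
allow kinks and to reach accuracy \(n^{-1/2}\).

\paragraph{Step 1: bounds.}
Let \(B\) have any fixed size. Taking \(u=0\) in \eqref{eq:stab} gives
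\(\|z^B\|\le C\sqrt n\) w.o.p. For \(k\in B\), \eqref{eq:ld} then gives
\(x_k^B\prec1\). The vector \(z^B\) violates \eqref{eq:kkt} only on \(B\), so
\eqref{eq:stab} gives \(\|z-z^B\|+\|x-x^B\|\prec1\). The choice \(B=\{k\}\)
shows that \(x_k,z_k\prec1\).

For the lower bound on \(\|z_I\|\), put \(w^0=U_J(y_J)\) and
\(u^0=U_I(\sqrt tAw^0+y_I)\). By \eqref{eq:kkt}, w.o.p.\
\(\|z_J-w^0\|\le C\|z_I\|\), and hence \(\|u^0\|\le C\|z_I\|\). Given \(y_J\),
the arguments of the \(u_i^0\) are independent with common variance
\(v^0=t\|w^0\|^2/n+(1-t)v_I\le C\). If \(v^0\) is below a small constant,
then \(\|U_J(0)\|^2\) and \(\|u^0-U_I(0)\|^2\) are \(O(v^0n)\). The first part
of (H4) then gives \(\|u^0\|^2\ge cn\). Otherwise, the Berry--Esseen theorem
and the second part of (H4) give \(\PP(|u_i^0|\ge c\mid y_J)\ge c\) for
\(cn\) sites. Hoeffding's inequality again gives \(\|u^0\|^2\ge cn\) w.o.p.
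The other side is symmetric, which proves (a).

\paragraph{Step 2: few coordinates lie near a kink.}
Let \(\omega_k(x,\tau)\) be the mass that the variation measure of \(U_k'\)
gives to \([x-\tau,x+\tau]\). We prove that
\begin{equation}\label{eq:anti}
 \sum_{k\notin B}\omega_k(x_k^B,\tau)\prec n\tau,\qquad n^{-1/2}\le\tau\le1.
\end{equation}
We write the proof for \(B=\emptyset\); Step 1 supplies the same inputs for
other \(B\). Fix \(\nu\) and a small \(\epsilon>0\). It suffices to show that
\begin{equation}\label{eq:joint}
 \PP(|x_k-a_k|\le\tau\text{ for all }k\in S)\le C_\nu(n^{C\epsilon}\tau)^\nu
\end{equation}
whenever \(S\) consists of \(\nu\) sites on one side and
\(|a_k|\le n^\epsilon\). Indeed, integrating \eqref{eq:joint} against the
variation measures bounds the mixed moments of the \(\omega_k\). Repeated
indices are handled by \(\omega_k\le C\) and \(n\tau\ge1\). Markov's
inequality then gives \eqref{eq:anti}.

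Put \(\lambda_k=U_k(a_k)\) and \(Q_k=M_k\cdot\{z^S(\lambda)-z^S\}\). On the
event in \eqref{eq:joint}, \(|z_S-\lambda|\le C_\nu\tau\). Apart from a
negligible event, \eqref{eq:stab} therefore gives
\begin{equation}\label{eq:frozen}
 |M_k\cdot z^S+y_k+Q_k-a_k|\le C_\nu\tau,\qquad k\in S.
\end{equation}
If \(t\le1/2\), we are done, since \(Q_k\) does not depend on \(y_S\) and the
\(y_k\) have bounded densities.

For \(t>1/2\), we adapt the Littlewood--Offord argument of \citet{Erdos45};
see \citet{AGKW09} for its use with general distributions. Represent each
entry of the rows \(M_k\), \(k\in S\), as a fair choice between two
independent copies. Condition on these pairs, on \(y_S\), and on \(\cF_S\).
W.o.p.\ all copies are at most \(n^{\epsilon-1/2}\) in absolute value. By
\eqref{eq:stab}, \(Q_k\) is then a \(C_\nu n^{2\epsilon}\)-Lipschitz function
of these rows. By Step 1 and the Paley--Zygmund and Hoeffding
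inequalities, w.o.p.\ each row has \(n'=\lfloor n^{1-3\epsilon}\rfloor\)
positions \(l\) at which \(|z_l^S|\ge c\) and the two copies differ by at
least \(cn^{-1/2}\). Condition also on the choices at all other positions.

The remaining choices are uniform on a product of \(\nu\) cubes
\(\{0,1\}^{n'}\). Order the \(k\)th cube so that each upward step increases
\(M_k\cdot z^S\) by at least \(cn^{-1/2}\). Partition each cube into
\(\binom{n'}{\lfloor n'/2\rfloor}\le2^{n'}/\sqrt{n'}\) symmetric chains.
Take two points in one product of chains, and let \(L\) be their largest
distance along a single chain. For the corresponding \(k\), the expressions
in \eqref{eq:frozen} differ by at least
\[
 n^{-1/2}\big(cL-C_\nu n^{3\epsilon}\sqrt L\big).
\]
If both points satisfy \eqref{eq:frozen}, then
\(L\le C_\nu n^{6\epsilon}\tau\sqrt n\). Each product of chains thus contains
at most \(C_\nu(n^{6\epsilon}\tau\sqrt n)^\nu\) such points. Counting the
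chains proves \eqref{eq:joint}.

\paragraph{Step 3: linear response.}
Let \(|B|\le2\), \(|\lambda|\le\lambda_0\), and \(\tau=n^{\epsilon-1/2}\). Put
\(D^B=\diag(U_l'(x_l^B)1_{l\notin B})\) and \(R^B=R(D^B)\), which are
\(\cF_B\)-measurable. Let
\[
 y^\lambda=-\sum_{k\in B}\lambda_kM_k,\qquad\chi=(\bI+MR^B)y^\lambda,\qquad
 x^B(\lambda)=Mz^B(\lambda)+y+y^\lambda .
\]
By \eqref{eq:ld}, w.o.p.\ \(|\chi_l|\le\tau\) for all \(l\notin B\) and all
such \(\lambda\). Insert \(z^B+R^By^\lambda=z^B+D^B\chi\) into the equation
for \(z^B(\lambda)\). The residual at \(l\notin B\) is
\[
 |U_l(x_l^B)+U_l'(x_l^B)\chi_l-U_l(x_l^B+\chi_l)|\le\tau\,\omega_l(x_l^B,\tau).
\]
By \eqref{eq:stab} and \eqref{eq:anti},
\(\|x^B(\lambda)-x^B-\chi\|^2\prec n\tau^3\). So only \(O_\prec(n\tau)\)
coordinates move by more than \(2\tau\).

Let \(D\) be any diagonal matrix that vanishes on \(B\), and whose entry at
\(l\notin B\) lies in the closed convex hull of the values of \(U_l'\) between
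\(x_l^B\) and \(x_l^B(\lambda)\). A second use of \eqref{eq:anti} shows that
\(\Delta=D-D^B\) satisfies \(\tr|\Delta|\prec\sqrt n\). Two applications of
the resolvent identity give
\begin{equation}\label{eq:res}
 R(D)-R^B=(\bI+R^BM)\{\Delta+\Delta M(\bI+R(D)M)\Delta\}(\bI+MR^B).
\end{equation}
For \(k,l\in B\), the vectors \((\bI+R^BM)^\T M_k\) and \((\bI+MR^B)M_l\) have
entries \(O_\prec(n^{-1/2})\) outside \(B\). Hence
\(M_k^\T\{R(D)-R^B\}M_l\prec n^{-1}\tr|\Delta|\). Define
\(\widehat\theta^B\) from \(z^B\) and \(R^B\). With \eqref{eq:ld}, we obtain
\begin{equation}\label{eq:quad}
 M_k^\T R(D)M_l=t\widehat\gamma_k^B1_{k=l}+O_\prec(n^{-1/2}).
\end{equation}
Now take \(\lambda=z_B\) and restore the entries \(U_k'(x_k)\), \(k\in B\).
The identity \eqref{eq:res} bounds the trace norm of \(R-R^B\) by
\(O_\prec(\sqrt n)\). Together with (a), this gives
\begin{equation}\label{eq:thetaB}
 \widehat\theta^B-\widehat\theta\prec n^{-1/2}.
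\end{equation}
For the matrix \(D\) of secant slopes,
\(z^B(\lambda)-z^B=R(D)y^\lambda\). Thus \eqref{eq:quad} gives
\begin{equation}\label{eq:resp}
 M_k\cdot\{z^B(\lambda)-z^B\}=-t\widehat\gamma_k^B\lambda_k+O_\prec(n^{-1/2}),
\end{equation}
and (c) follows from \eqref{eq:thetaB}.

\paragraph{Step 4: the self-consistent equation.}
Put \(\theta^B=t\widehat\theta^B+(1-t)\theta\). Given \(\cF_B\), the variables
\(x_k^B\), \(k\in B\), involve disjoint sets of independent entries. By (a)
and the Berry--Esseen theorem, their distribution functions are within
\(O_\prec(n^{-1/2})\) of those of \(N(0,v_k^B)\). With \eqref{eq:thetaB}, this
proves (b).

Let \(k\in B\). By \eqref{eq:resp} and \(M_{kl}z_l\prec n^{-1/2}\), the point
\(x'=x_k+t\widehat\gamma_k^Bz_k\) equals \(x_k^B+O_\prec(n^{-1/2})\), and
\(z_k=Z_k(x',\gamma_k^B)\). Let \(D\) be \(\diag U'(x)\) with its \(k\)th entry
set to zero. The Schur complement formula, \eqref{eq:quad} and
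\eqref{eq:thetaB} give
\[
 R_{kk}=\frac{U_k'(x_k)}{1+U_k'(x_k)M_k^\T R(D)M_k}
       =Z_k'(x',\gamma_k^B)+O_\prec(n^{-1/2}).
\]
Let \((Y_k,\phi_k)\) be one of \((z_k^2,Z_k^2)\), \((R_{kk},Z_k')\) and
\((\varphi_k(z_k),\varphi_k\circ Z_k)\). Put
\(Y_k^B=\phi_k(x_k^B,\gamma_k^B)\). Let \(\Omega_k^B\) be
\(\tau=n^{\epsilon-1/2}\) plus the variation of \(\phi_k(\cdot,\gamma_k^B)\) on
\([x_k^B-\tau,x_k^B+\tau]\). Then \(|Y_k-Y_k^B|\le\Omega_k^B\) w.o.p. The
Berry--Esseen bound gives \(\E(\Omega_k^B\mid\cF_B)\prec\tau\). Taking
\(B=\{k\}\), we find
\begin{equation}\label{eq:EkY}
 \E_kY_k=\int\phi_k(x,\gamma_k^{\{k\}})\,N(0,v_k^{\{k\}})(dx)+O_\prec(n^{-1/2}).
\end{equation}
For \(B=\{k,l\}\), the variables \(\Omega_k^B\) and \(\Omega_l^B\) are
independent given \(\cF_B\), and \(\E_k\Omega_k^B=\E(\Omega_k^B\mid\cF_B)\).
Hence the right side of \eqref{eq:FA} is \(O_\prec(n^{-1})\). For any
deterministic set of sites, it follows that
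\begin{equation}\label{eq:avg}
 \E\Big|\sum_k(1-\E_k)Y_k\Big|^2\prec n.
\end{equation}
Combine \eqref{eq:thetaB}, \eqref{eq:EkY} and \eqref{eq:avg} for the first
two choices of \(Y_k\). This gives
\[
 \E\big|\widehat\theta-\Phi\big(t\widehat\theta+(1-t)\theta\big)\big|^2\prec n^{-1}.
\]
By (a) and \eqref{eq:fpstab}, \(\E\Lambda^2\prec n^{-1}\). The third choice of
\(Y_k\) now gives the remaining assertion of (d). \qed

\end{document}
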